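\documentclass[prl,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}

\begin{document}

\def\br{{\bf r}}
\def\bR{{\bf R}}
\def\bk{{\bf k}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\be{{\bf e}}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\Tr{{\rm Tr}}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\calF{\mathcal{F}}

\title{Exact bounds on stripe order and Berezinskii-Kosterlitz-Thouless melting in two-dimensional dipolar gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tilted dipoles confined to a plane are a leading candidate for realising a striped quantum liquid crystal. For fermions, the melting temperature of the stripes has been estimated from mean-field stiffness constants and an adjustable dislocation energy. Here, we bound it for the full many-body Hamiltonian. We prove that, at any non-zero temperature and any coupling strength, density correlations at wave number $q$ decay at least as a power law, with an exponent given by explicit thermal averages. Together with the Berezinskii-Kosterlitz-Thouless criterion and sum rules for the renormalised stiffness constants, this gives $T_c\le\pi P\calF/q^2$ for purely repulsive dipoles. In this bound $P$ is the pressure, and $\calF$ is an elementary function that vanishes linearly with the tilting angle. We also show that melting is governed by the compression modulus at fixed chemical potential. Stripes at non-zero temperature therefore cannot persist up to the collapse instability, next to which the highest melting temperature had been predicted.
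\end{abstract}
\maketitle

Quantum degenerate polar molecules~\cite{Schindewolf} give access to phases that break spatial symmetries while remaining fluid. The simplest is the stripe phase of a two-dimensional (2D) gas of tilted dipoles, which several approximate theories predict for fermions~\cite{Stripes}. Wu, Block and Bruun~\cite{WBB} analysed its Berezinskii-Kosterlitz-Thouless (BKT) melting. They computed the two stiffness constants numerically in Hartree-Fock theory and used them, with an assumed core energy, in the renormalisation group equations. Their melting temperature grows with the tilt and extrapolates to about $0.06$ times the Fermi energy near the onset of collapse. At small tilts, one stiffness constant also had to be extrapolated.

The error of this approach is unknown, since stripes form only at strong coupling. For untilted fermions, Monte Carlo calculations even disagree with mean-field theory on whether they form at all~\cite{Matveeva}. Later work includes simulations of the melting of bosonic stripes~\cite{Bombin}, coarse-grained theories~\cite{Mendoza}, and extended mean-field elastic constants of striped condensates~\cite{Cook}. On the rigorous side, Mermin's argument~\cite{Mermin} excludes long-range translational order but gives no power law, and logarithmic displacement fluctuations have been proved for classical hard disks~\cite{Richthammer}. The power-law bounds of McBryan and Spencer~\cite{McBryan} and their quantum versions~\cite{Koma} concern internal symmetries of lattice models. We know of no published bound of this kind for translational order in a continuum quantum gas.

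Here, we prove such a bound for the dipolar gas and use it to limit the melting temperature, with no mean-field approximation and no core energy. The result is a counterpart, for stripes, of the bound of Hazra, Verma and Randeria on the 2D superconducting transition~\cite{Hazra}. We then derive sum rules for the fully renormalised stiffness constants. They control both ends of the melting line: it vanishes at least linearly at small tilt, and it cannot meet the collapse instability at a non-zero temperature.

\section{Results}
We study identical fermions of mass $m$ in the $xy$ plane, with $\hbar=k_B=1$ and $\beta=1/T$. Their dipole moments lie in the $xz$ plane at an angle $\Theta$ to the $z$-axis. With $s=\sin^2\Theta$ and $\br_{jl}=\br_j-\br_l$,
\begin{equation}
H=\sum_j\frac{p_j^2}{2m}+\sum_{j<l}V(\br_{jl}),\qquad
V(\br)=\frac{D^2(1-3s\cos^2\phi)}{r^3}+\frac{c_6}{r^6},
\label{H}
\end{equation}
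where $\phi$ is the polar angle of $\br$ and $c_6\ge0$. For $s<1/3$, that is $\Theta\lesssim0.196\pi$, the dipolar term is repulsive in every direction. We call the model with $s<1/3$ and $c_6=0$ the \emph{pure} gas. For $s>1/3$ the dipolar term alone makes $H$ unbounded below, and for all $s\ge1/3$ we require a core $c_6>0$. As in Ref.~\cite{WBB}, the mean density $n_0$ defines $k_F=\sqrt{4\pi n_0}$, $\epsilon_F=k_F^2/2m$ and the coupling $g=4mD^2k_F/3\pi$.

Averages are taken in the grand canonical Gibbs state of a square box with hard walls, centred at the origin. We write $P$ for the pressure and $K_x$, $K_y$ for the kinetic energies per area along the two axes, with $K=K_x+K_y$. The symbol $\lla Y\rra$ denotes the average of $\sum_{j<l}Y(\br_{jl})$ per area, and $U=\lla V\rra$. All these densities refer to the thermodynamic limit.

\subsection{Stripe correlations at finite $T$}
Stripes parallel to the $x$-axis are detected by the local Fourier amplitude of the density and its correlation function,
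\begin{equation}
\Psi(\br)=\sum_j w(\br_j-\br)e^{-iqy_j},\qquad G(\bR)=\la\Psi^\dagger(0)\Psi(\bR)\ra .
\end{equation}
Here $w(\br)=e^{-r^2/2a^2}/2\pi a^2$ is a window of width $a=\ln R$, in a fixed unit of length. The slow growth of $a$ filters out the mean density and does not alter an algebraic tail.

Under the linear change of coordinates $\br\to\br+t(\bk\cdot\br)\be_y$, the term of order $t^2$ in the Hamiltonian is $t^2h_\bk$, with
\begin{equation}
h_\bk=\sum_j\frac{(k_x^2+3k_y^2)p_{jy}^2+2k_xk_yp_{jx}p_{jy}}{2m}+\frac12\sum_{j<l}(\bk\cdot\br_{jl})^2\,\pa_y^2V(\br_{jl}).
\label{hk}
\end{equation}
Let $P_\bk(\tau)$ be the pressure of $H-\tau h_\bk$. It is convex in $\tau$ and bounded for small $|\tau|k^2$. Hence there are always constants $C_\perp,C_\parallel>0$ such that
\begin{equation}
\lim_{\tau\to0^+}\frac{P_\bk(\tau)-P}{\tau}\le\frac12\left(C_\perp k_x^2+C_\parallel k_y^2\right)\quad\text{for all }\bk .
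\label{Cdef}
\end{equation}
Our central result, proved in the methods section, is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $T>0$, the chemical potential $\mu$ and $q>0$, and let $C_\perp,C_\parallel>0$ satisfy (\ref{Cdef}). For every}
\begin{equation}
\eta'<\eta_0\equiv\frac{Tq^2}{2\pi\sqrt{C_\perp C_\parallel}}
\label{eta0}
\end{equation}
\emph{there is an $R_0$ such that $|G(\bR)|\le R^{-\eta'}$ for all $R\ge R_0$, in every box containing the disc of radius $2R$ about the origin.}
\medskip

In the applications we stay away from phase coexistence, in the sense that the pressure is differentiable with respect to the couplings. The left side of (\ref{Cdef}) is then the average of $h_\bk$ per area. Its $k_xk_y$ part vanishes by reflection symmetry, so we can take
\begin{equation}
C_\perp=2K_y+\lla x^2\pa_y^2V\rra,\qquad C_\parallel=6K_y+\lla y^2\pa_y^2V\rra .
\label{Born}
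\end{equation}
These are quantum versions of the Born terms of elasticity theory~\cite{Squire}. They are non-negative, and a vanishing one may be replaced by any positive number.

\subsection{Upper bound on the melting temperature}
The long-distance free energy density of a stripe phase is $[B_\perp(\pa_xu)^2+B_\parallel(\pa_yu)^2]/2$, where $u$ is the phase of the density modulation. From now on $q$ is the stripe wave number, and $B_\perp$, $B_\parallel$ are the \emph{fully renormalised} stiffness constants. We use two standard results of BKT theory~\cite{NK}, on which Ref.~\cite{WBB} also rests. First, $G$ decays with the exponent $\eta=T/2\pi B_R$, where $B_R=\sqrt{B_\perp B_\parallel}$. Second, dislocations remain bound only if $B_R\ge2T/\pi$.

The theorem requires $\eta\ge\eta_0$. Everywhere in the stripe phase, up to the melting temperature $T_c^{\rm st}$, we therefore have
\begin{equation}
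\frac{2T}{\pi}\le B_R\le\frac{\sqrt{C_\perp C_\parallel}}{q^2}.
\label{general}
\end{equation}
This holds for every tilt and coupling strength, with or without superfluid pairing.

For the pure gas, the virial theorem eliminates the averages (\ref{Born}) in favour of the pressure. Combining this with the sum rules of the next subsection, we find
\begin{equation}
T_c^{\rm st}\le\frac{\pi P}{q^2}\,\calF(s),\qquad
\calF(s)=\begin{cases}
\sqrt{8s/(3-9s)}, & 0\le s\le 3/17,\\
1, & 3/17\le s\le1/5,\\
(3-7s)/(4-12s), & 1/5\le s<1/3,
\end{cases}
\label{ceiling}
\end{equation}
with $P$ and $q$ evaluated on the striped side of the transition. Only the first branch needs the sum rules. Equation (\ref{general}) alone gives (\ref{ceiling}) with $\calF$ replaced by $\max(1,\calF)$.

A variational bound on $P$ turns this into a closed form. At any point of the stripe phase,
\begin{equation}
\frac{T}{\epsilon_F}\le\frac{\calF(s)}{32}\left(\frac{2k_F}{q}\right)^2
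\left[1+\frac{16}{5}g\left(1-\frac{3s}{2}\right)+\frac{3\pi^2}{2}\frac{T^2}{\epsilon_F^2}\right].
\label{closed}
\end{equation}
This excludes all temperatures between the two roots of a quadratic. For the wave number $q=2k_F$ suggested by mean-field theory, the roots are real whenever $g\le5$ and $s\le1/5$. Take $q=2k_F$ and $g=1$, the coupling studied in Ref.~\cite{WBB}. For $\Theta=0.05\pi$, $0.10\pi$ and $0.15\pi$, the lower root gives $T_c^{\rm st}/\epsilon_F<0.035$, $0.072$ and $0.11$. In all three cases the upper root exceeds $2$, outside the degenerate regime. As $\Theta\to0$, the bound becomes $T_c^{\rm st}<0.22\,\Theta\,\epsilon_F$.

\subsection{Sum rules for the renormalised stiffness constants}
The theorem applies equally to a crystal, which stays rigid at $\Theta=0$. To distinguish stripes, we use the property that defines their elasticity. Their free energy density is a smooth function $f(n,\bq)$ of the density and the wave vector alone, minimal at $\bq=q\be_y$. It does not depend on the shape of the sample, because the system flows along the stripes. Reference~\cite{WBB} evaluates $f$ in mean-field theory, whereas we take it to be the exact function.

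Only the anisotropic part of $V$ resists a rigid rotation. This leads to the identity
\begin{equation}
q^2B_\perp=6sW-9s^2\Pi,\qquad W=\lla D^2\cos2\phi/r^3\rra,
\label{Ward}
\end{equation}
where $\Pi\ge0$ is the static susceptibility per area, at fixed $\bq$, of $\sum_{j<l}D^2\sin2\phi_{jl}/r_{jl}^3$. In particular $B_\perp\le6sW/q^2$ at all tilts.

For the pure gas, the isotropy of the stress relates $W$ to the kinetic energy:
\begin{equation}
2(K_y-K_x)=3\left(1-\frac{3s}2\right)W-\frac{3s}{4}\lla D^2(1+5\cos4\phi)/r^3\rra .
\label{stress}
\end{equation}
If $\Pi$ and $U$ stay bounded as $\Theta\to0$ within the stripe phase, it follows that
\begin{equation}
q^2B_\perp=4(K_y-K_x)\sin^2\Theta+O(\Theta^4).
\label{small}
\end{equation}
This is the small-angle law for the constant that could only be extrapolated in Ref.~\cite{WBB}.

A second sum rule combines the rotation with the two pure shears. For the pure gas with $s\le1/5$, it gives
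\begin{equation}
q^4B_R^2\le6sW\,(8K+3U)\le\frac{32s}{3(1-3s)}P^2 .
\label{product}
\end{equation}
With $B_R\ge2T/\pi$, this is the first branch of (\ref{ceiling}).

\subsection{Stripe melting close to collapse}
Reference~\cite{WBB} obtains the compression modulus by varying $q$ at fixed particle number, which yields $B^{(n)}_\parallel=f_{qq}$. Subscripts on $f$ denote derivatives with respect to $q_y$ and $n$. The strain around a dislocation is not uniform, however, and particles move between its compressed and dilated regions. This is the familiar density relaxation of smectics and of crystals with vacancies~\cite{Relax,Cook}. The relevant free energy density is
\begin{equation}
\tfrac12\left[B_\perp(\pa_xu)^2+f_{qq}(\pa_yu)^2-2f_{nq}\,\delta n\,\pa_yu+f_{nn}\,\delta n^2\right].
\end{equation}
The dipolar tail changes $f_{nn}$ by a term proportional to the wave number of $\delta n$, which drops out at large distances.

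Minimising over $\delta n$ gives $B_\parallel=f_{qq}-f_{nq}^2/f_{nn}$, the modulus at fixed $\mu$. Along an equilibrium isotherm $f_q=0$, so that $dq/dn=-f_{nq}/f_{qq}$ and $d\mu/dn=f_{nn}-f_{nq}^2/f_{qq}$. Eliminating $f_{nq}$ and $f_{nn}$, we obtain
\begin{equation}
\frac1{B_\parallel}=\frac1{B_\parallel^{(n)}}+\left(\frac{dq}{dn}\right)^2\frac{dn}{d\mu}.
\label{series}
\end{equation}
The last term is not small for fermions, whose stripe period follows the Fermi wavelength. For $q=2k_F$ it implies $B_\parallel\le(n_0/4\pi)\,d\mu/dn$, however large the stripe amplitude is. With the compressibility of the ideal gas, this limit is $\epsilon_F/4\pi$.

Equations (\ref{Ward}) and (\ref{series}) and the BKT criterion give, at all tilts,
\begin{equation}
T_c^{\rm st}\le\frac{\pi}{2q\,|dq/dn|}\sqrt{6sW\,\frac{d\mu}{dn}} .
\label{collapse}
\end{equation}
The stripe phase becomes unstable to collapse where $d\mu/dn\to0$. Provided $W$ stays finite and $q\,dq/dn$ stays non-zero, the melting line can reach this instability only at $T=0$. It must either turn downwards or be cut off earlier by a first-order transition. The fixed-density modulus misses this, because it need not vanish at the instability. Equation (\ref{series}) also holds for the Hartree-Fock free energy, so the correction is needed even within the approximation of Ref.~\cite{WBB}.

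\section{Discussion}
The quantities in (\ref{ceiling}) and (\ref{small}) can be measured. The pressure follows from the density profile in a trap~\cite{Ho}, $q$ from the position of the Bragg peak, and $K_y-K_x$ from ballistic expansion. The same relations provide tests for simulations. Fermi statistics enters only in (\ref{closed}) and in the estimates that use $q=2k_F$, so the remaining results also cover bosonic stripes~\cite{Bombin}.

The results rest on different inputs. The theorem uses only the Hamiltonian (\ref{H}). The bounds on $T_c^{\rm st}$ add the BKT criterion, and (\ref{Ward})--(\ref{collapse}) add the existence of $f(n,\bq)$. We do not prove that stripes exist, and we do not determine $q$. The closed forms apply to the pure gas. At the larger tilts emphasised in Ref.~\cite{WBB}, the bounds (\ref{general}) and (\ref{collapse}) contain averages that depend on the core, so we have not located the optimal angle. The nematic and superfluid transitions are not addressed.

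In summary, stripe correlations of the quantum dipolar gas decay at least algebraically at every $T>0$. For repulsive dipoles, the melting temperature is limited by the pressure and the stripe period, through a bound that is linear in $\Theta$ at small tilt. Near collapse it is limited by the inverse compressibility, so experiments should not expect the most robust stripes at the edge of mechanical stability.

\section{Methods}
The proof of the theorem follows the idea of a complex symmetry transformation~\cite{McBryan,Koma}. We implement it as an imaginary displacement of the particles, a device known from the theory of resonances~\cite{Hunziker}. Unlike on a spin lattice, the cost of the transformation is an unbounded operator, and the first two subsections provide the estimates that control it.

We divide the box into unit cells $\Delta$ containing $N_\Delta$ particles. If the side of the box is not an integer, the cells are enlarged by a factor tending to one, which affects no estimate. The constants $c$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on the model and on $T$, $\mu$, $q$, $C_\perp$, $C_\parallel$. They never depend on the box or on $R$.

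\subsection{Local energy bounds}
Let $V_*=r^{-3}+c_6r^{-6}$. Our conditions on $s$ and $c_6$ ensure that, for some $\gamma>0$,
\begin{equation}
V\ge2\gamma V_*-c(1+r)^{-3}.
\label{V1}
\end{equation}
Moreover, $V(\br+{\bf z})$ is holomorphic in complex ${\bf z}$ for $|{\bf z}|\le r/4$, where $|V(\br+{\bf z})|\lesssim V_*(r)$.

Divide a cell into $\nu^2$ equal squares. At least $(N_\Delta^2/\nu^2-N_\Delta)/2$ pairs share a square, and each has $V_*\ge(\nu/\sqrt2)^3$. For every $b>0$ there is thus a $c_b$ with
\begin{equation}
\sum_{j<l\ {\rm in}\ \Delta}V_*(r_{jl})\ge bN_\Delta^2-c_bN_\Delta .
\label{crowd}
\end{equation}
Since $\sum_{j<l}(1+r_{jl})^{-3}\lesssim\sum_\Delta N_\Delta^2$, the interaction energy is at least $\sum_\Delta N_\Delta^2-cN$. The same holds for the interaction in $H-\tau h_\bk$ at small $\tau$. For such stable interactions, with a tail decaying faster than $r^{-2}$ by a power, the pressure has a thermodynamic limit independent of the shape of the box~\cite{Ruelle}. An anisotropic mass is removed by a linear change of coordinates.

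We call
\begin{equation}
H'=\sum_j\left[\frac{\bp_j\cdot{\sf M}(\br_j)\bp_j}{2m}+v(\br_j)\right]+\sum_{j<l}V'(\br_j,\br_l)
\label{admissible}
\end{equation}
\emph{$\ve$-close} to $H$ if its coefficients are real and symmetric and obey $|{\sf M}-1|\le\ve$, $|v|\le\ve$ and $|V'-V|\le\ve V_*$. We always take $\ve\le\min(\gamma,1/2)$. The Gibbs state $\rho$ of $H'$, with averages $\la\cdot\ra'$, minimises $\omega'[\rho]=\Tr\rho(H'-\mu N)-TS(\rho)$.

We use localisation in Fock space~\cite{Lewin}. For smooth real functions with $\chi_1^2+\chi_2^2=1$, there are states $\rho_1,\rho_2$ whose reduced density matrices are those of $\rho$ multiplied by $\chi_1$, respectively $\chi_2$, in every argument. They satisfy $S(\rho)\le S(\rho_1)+S(\rho_2)$. Applying the product rule to the kinetic energy, we get
\begin{equation}
\omega'[\rho]\ge\omega'[\rho_1]+\omega'[\rho_2]+\Big\la\sum_{j\ne l}\chi_1^2(\br_j)\chi_2^2(\br_l)V'(\br_j,\br_l)\Big\ra'
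-c\Big\la\sum_j\left(|\nabla\chi_1|^2+|\nabla\chi_2|^2\right)(\br_j)\Big\ra' .
\label{loc}
\end{equation}
With $1_\Delta$ the indicator function of a cell, define
\begin{equation}
e_\Delta=\sum_j\bp_j\cdot1_\Delta(\br_j)\bp_j+\sum_{j\neq l}1_\Delta(\br_j)V_*(r_{jl}).
\end{equation}

\medskip
\noindent\textbf{Lemma 1.} \emph{For every $\ve$-close $H'$ and every cell, $\la N_\Delta^2\ra'\lesssim1$ and $\la e_\Delta\ra'\lesssim1$.}
\medskip

\noindent\emph{Proof.} Let $\mathcal N=\max_\Delta\la N_\Delta^2\ra'$. It is finite in a finite box, and it bounds all $\la N_\Delta\ra'$ and $\la N_\Delta N_{\Delta'}\ra'$. Choose $\chi_1$ equal to one on $\Delta$ and supported in the surrounding $3\times3$ block. Since $\omega'[\rho_2]\ge\omega'[\rho]$, the sum of $\omega'[\rho_1]$ and the cross interaction in (\ref{loc}) is at most $c\mathcal N$.

In this sum, a pair has total weight $1-\chi_2^2(\br_j)\chi_2^2(\br_l)\ge0$. The weight is one if either particle is in $\Delta$, and zero if neither is in the block. We use $V'\ge\gamma V_*-c(1+r)^{-3}$. The negative part of this bound, and the terms containing $v$ and $\mu$, contribute $O(\mathcal N)$.

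Let $\mathcal K$ be the unperturbed kinetic energy of $\rho_1$. The kinetic term of $\omega'[\rho_1]$ is at least $\mathcal K/2$. The Gibbs variational principle for an ideal gas in the block gives $TS(\rho_1)\le\mathcal K/4+c$. As $\chi_1=1$ on $\Delta$, the remainder $\mathcal K/4$ controls the kinetic part of $e_\Delta$. Altogether, $\la e_\Delta\ra'\le c(1+\mathcal N)$ for every cell.

In the cell where the maximum is attained, (\ref{crowd}) now gives $b\mathcal N-c_b\sqrt{\mathcal N}\le c(1+\mathcal N)$. Taking $b>c$ shows $\mathcal N\lesssim1$. $\square$

\subsection{Local equilibrium}
For a square $Q$ made of cells, let $h_\bk(Q)$ be the part of (\ref{hk}) located in $Q$. It is defined by inserting $1_Q(\br_j)$ symmetrically between the two momenta, and giving each pair the weight $[1_Q(\br_j)+1_Q(\br_l)]/2$.

\medskip
\noindent\textbf{Lemma 2.} \emph{For every $\delta>0$ there are $\ell$ and $\ve>0$ such that, for every $\ve$-close $H'$, every square $Q$ of side $\ell$ in the box and every $\bk$,}
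\begin{equation}
\la h_\bk(Q)\ra'\le\ell^2\left[\tfrac12\left(C_\perp k_x^2+C_\parallel k_y^2\right)+\delta k^2\right].
\label{lemma2}
\end{equation}

\noindent\emph{Proof.} Choose $\chi_1$ supported in $Q$ and equal to one on the concentric square of side $\ell-2$, with $\nabla\chi_1$ and $\nabla\chi_2$ bounded independently of $\ell$. Let $\sigma$ be the Gibbs state of the unperturbed $H$ in the concentric square of side $\ell-4$. The states $\sigma$ and $\rho_2$ occupy regions a unit distance apart, so their product is a trial state for $\omega'$.

By Lemma 1, a cell at depth $d\ge1$ inside a square interacts with the exterior with an energy $O(1/d)$. Summing over cells gives $O(\ell\ln\ell)$, and hence
\begin{equation}
\omega'[\rho]\le\omega'[\sigma]+\omega'[\rho_2]+O(\ell\ln\ell).
\end{equation}
In the same way, the last two terms of (\ref{loc}) are at least $-c\ell\ln\ell$. Thus $\omega'[\rho_1]\le\omega'[\sigma]+O(\ell\ln\ell)$. By Lemma 1, replacing $H'$ by $H$ on both sides costs $O(\ve\ell^2)$. For the unperturbed functional $\omega$ we obtain
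\begin{equation}
\omega[\rho_1]\le-\ell^2\left[P+o(1)+O(\ve)\right],
\end{equation}
where $o(1)$ refers to $\ell\to\infty$.

Since $\rho_1$ is a state in the hard-wall box $Q$, the variational principle for $H-\tau h_\bk$ gives
\begin{equation}
\omega[\rho_1]-\tau\Tr\rho_1h_\bk\ge-\ell^2\left[P_\bk(\tau)+o(1)\right].
\end{equation}
Let $k=1$. The averages $\Tr\rho_1h_\bk$ and $\la h_\bk(Q)\ra'$ differ only through the boundary layer of $Q$ and through pairs that straddle it. By Lemma 1, the difference is $O(\ell\ln\ell)$. Therefore
\begin{equation}
\ell^{-2}\la h_\bk(Q)\ra'\le\frac{P_\bk(\tau)-P+o(1)+O(\ve)}{\tau}.
\end{equation}
We choose first $\tau$ small, using (\ref{Cdef}), then $\ell$ large, and then $\ve$ small. This proves (\ref{lemma2}) for any finite set of directions. By Lemma 1 the left side is a quadratic form in $\bk$ with bounded coefficients, so a sufficiently fine finite set of directions suffices. $\square$

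\subsection{Imaginary displacement and proof of the theorem}
\emph{Displacement field.} Put $\bar C=\sqrt{C_\perp C_\parallel}$, $\lambda=qT/2\pi\bar C$ and $r_0=a^2$, where $a=\ln R$. Define the norm
\begin{equation}
|\br|_*^2=\max(C_\perp,C_\parallel)\left(\frac{x^2}{C_\perp}+\frac{y^2}{C_\parallel}\right)\ge r^2 .
\end{equation}
Let $0\le\vartheta(\xi)\le1$ be smooth, supported in $[r_0,R/2]$ and equal to one on $[2r_0,R/4]$, with $|\vartheta'|\lesssim\xi^{-1}$ and $|\vartheta''|\lesssim\xi^{-2}$. Set
\begin{equation}
\zeta_0(\br)=\int_{|\br|_*}^\infty\vartheta(\xi)\frac{d\xi}{\xi},\qquad
\zeta(\br)=\lambda\left[\zeta_0(\br)-\zeta_0(\br-\bR)\right].
\end{equation}
The two terms do not overlap. The field equals $\lambda\Lambda$ near the origin and $-\lambda\Lambda$ near $\bR$, where $\Lambda=\zeta_0(0)\le a$ and $\Lambda/\ln R\to1$. With $d(\br)=r_0+\min(r,|\br-\bR|)$, we have $|\nabla^n\zeta|\lesssim d^{-n}$ for $n=1,2,3$. Rescaling the axes gives
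\begin{equation}
\frac12\int d^2r\left[C_\perp(\pa_x\zeta)^2+C_\parallel(\pa_y\zeta)^2\right]\le2\pi\bar C\lambda^2\Lambda .
\label{Dirichlet}
\end{equation}

\emph{Analytic continuation.} For real $|t|<2$ and large $R$, the map $\Phi_t(\br)=\br+t\zeta(\br)\be_y$ is a diffeomorphism of the box, with Jacobian $J=1+t\pa_y\zeta$. The unitary operator $\psi\mapsto\prod_jJ(\br_j)^{1/2}\,\psi(\Phi_t\br_1,\ldots,\Phi_t\br_N)$ transforms $H$ into an operator $H_t$ of the form (\ref{admissible}), with
\begin{equation}
{\sf M}=(D\Phi_t^{\,T}D\Phi_t)^{-1},\qquad
v=\frac{\nabla\cdot({\sf M}{\bf A})+{\bf A}\cdot{\sf M}{\bf A}}{2m},\qquad
V'=V(\br_{jl}+t\zeta_{jl}\be_y).
\label{Ht}
\end{equation}
Here $D\Phi_t$ is the Jacobian matrix, ${\bf A}=\frac12\nabla\ln J$ and $\zeta_{jl}=\zeta(\br_j)-\zeta(\br_l)$. The multiplication operator $\mathcal O=\Psi^\dagger(0)\Psi(\bR)$ becomes $\mathcal O_t$, in which every $\br_j$ is replaced by $\Phi_t\br_j$.

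These expressions are holomorphic in the complex disc $|t|<2$. Since $|\zeta_{jl}|\lesssim r_{jl}/r_0$, they obey $|{\sf M}-1|\lesssim r_0^{-1}$, $|v|\lesssim d^{-3}$ and $|V'-V|\lesssim V_*/r_0$ there. At fixed $N$, (\ref{V1}) then shows that $H_t-H$ has form bound $O(1/r_0)$ relative to $H$. For any complex $z$, the operators $H_t+z\mathcal O_t$ thus form a holomorphic sectorial family of type (B), whose resolvents and semigroups are holomorphic~\cite{Kato}.

The resolvent is a bounded holomorphic operator between two factors $(H+{\rm const})^{-1/2}$, so it is holomorphic in the Schatten class of any integer order $p>N$. The same holds for the semigroup at time $\beta/p$, whose $p$th power is therefore holomorphic in trace norm. The trace does not depend on real $t$. By the identity theorem, we may set $t=i$:
\begin{equation}
Z_N(z)\equiv\Tr_Ne^{-\beta(H+z\mathcal O)}=\Tr_Ne^{-\beta(H_i+z\mathcal O_i)} .
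\label{ZN}
\end{equation}

For $L=H_i+z\mathcal O_i$ we have $|\Tr\, e^{-\beta L}|\le\Tr\, e^{-\beta{\rm Re}L}$, where ${\rm Re}L$ is the Hermitian part. Indeed, by Lidskii's theorem~\cite{Simon} the trace is $\sum_ne^{-\beta E_n}$, summed over the eigenvalues of $L$. Orthonormalising the generalised eigenvectors gives vectors $\psi_n$ with $E_n=\la\psi_n|L|\psi_n\ra$. Jensen's inequality then gives $|e^{-\beta E_n}|\le\la\psi_n|e^{-\beta{\rm Re}L}|\psi_n\ra$.

\emph{Gain.} Each term of $\Psi^\dagger(0)$ acquires the modulus $w(\br)e^{\zeta^2/2a^2}e^{-q\zeta}$, and $\zeta^2\le\lambda^2a^2$. For $|\br|_*\le r_0$, the last factor is $e^{-q\lambda\Lambda}$. Elsewhere it is larger by at most $e^{2q\lambda a}$. This is less than $e^{r^2/4a^2}$ for large $R$, because $r\gtrsim a^2$ there. The modulus is thus at most $c\,e^{-q\lambda\Lambda}a^{-2}e^{-r^2/4a^2}$. The same estimate, centred at $\bR$, holds for $\Psi(\bR)$. The Cauchy-Schwarz inequality gives
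\begin{equation}
|\mathcal O_i|\le e^{-2q\lambda\Lambda}X,\qquad X=\sum_\Delta\alpha_\Delta N_\Delta^2,\qquad
0\le\alpha_\Delta\lesssim a^{-2},\qquad\sum_\Delta\alpha_\Delta\lesssim1 .
\end{equation}

Define $H'={\rm Re}H_i-X$. Since $X$ consists of a one-body term and a pair term within cells, $H'$ is $\ve$-close to $H$ with $\ve=O(a^{-2})$. For $|z|\le e^{2q\lambda\Lambda}$, (\ref{ZN}) gives $|Z_N(z)|\le\Tr_Ne^{-\beta H'}$. We apply Cauchy's estimate to $dZ_N/dz|_{z=0}=-\beta\Tr_N\mathcal Oe^{-\beta H}$ and sum over $N$. The result is
\begin{equation}
|G(\bR)|\le Te^{-2q\lambda\Lambda}\,\frac{\Tr\,e^{-\beta(H'-\mu N)}}{\Tr\,e^{-\beta(H-\mu N)}}
\le T\exp\left[-2q\lambda\Lambda+\beta\la H-H'\ra'\right].
\label{master}
\end{equation}
The second step is the variational principle for $H$, with the Gibbs state of $H'$ as trial state.

\emph{Cost.} Fix $\delta>0$ and the corresponding $\ell$ of Lemma 2. For large $R$, both lemmas apply to $H'$ and $\ell\ll r_0$. Tile the plane with squares $Q$ of side $\ell$, and let $\bk_Q$ be $\nabla\zeta$ at the centre of $Q$. All squares with $\bk_Q\ne0$ lie inside the box. We claim that
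\begin{equation}
\la H-H'\ra'\le\sum_Q\la h_{\bk_Q}(Q)\ra'+c_\ell ,
\label{cost}
\end{equation}
with $c_\ell$ independent of $R$ and of the box.

Odd powers of $t$ drop out of ${\rm Re}H_i$. Hence $H-{\rm Re}H_i$ is the $t^2$ coefficient of (\ref{Ht}), up to terms of fourth order. We assign half of each pair term to each of its particles, and estimate the errors with Lemma 1 for a particle in a cell of $Q$:
\begin{enumerate}
\item The kinetic coefficient differs from that of $h_{\bk_Q}$ by $O(\ell d^{-3})$, and $v=O(d^{-3})$.
\item For partners at distance $r\le d/2$, we have $|\zeta_{jl}|\lesssim r/d$ and $\zeta_{jl}=\bk_Q\cdot\br_{jl}+O[(\ell+r)r/d^2]$. The pair term differs from that of $h_{\bk_Q}$ by $O[(\ell+r)d^{-3}V_*]$. The sum over these partners averages to $O[(\ell+\ln d)d^{-3}]$ per cell.
\item For $r>d/2$, we use $|\zeta_{jl}|\lesssim\ln(1+cr/r_0)\lesssim\ln r$. The exact pair term is $O(r^{-5}\ln^2r)$, and that of $h_{\bk_Q}$ is $O(d^{-2}r^{-3})$. The sum over these partners averages to $O(d^{-3}\ln^2d)$ per cell.
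\end{enumerate}
All three errors are summable over the plane, uniformly in $R$. Lemma 1 also gives $\la X\ra'\lesssim1$. This proves (\ref{cost}).

We now apply Lemma 2 to (\ref{cost}) and replace the sum over $Q$ by an integral, which again costs $O(\ell d^{-3})$ per cell. With (\ref{Dirichlet}) and (\ref{master}),
\begin{equation}
\ln|G(\bR)|\le\left(-2q\lambda+2\pi\beta\bar C\lambda^2+c\delta\right)\Lambda+c_\ell=-(\eta_0-c\delta)\Lambda+c_\ell .
\end{equation}
Since $\delta$ is arbitrary and $\Lambda/\ln R\to1$, the theorem follows. $\square$

\subsection{Virial relations and pressure bounds}
The linear map defining (\ref{hk}) multiplies the area by $1+tk_y$. The transformed Hamiltonian therefore has pressure $(1+tk_y)P$. By the variational principle, its average per area in the original state exceeds that of $H$ by at least $-tk_yP$, for both signs of $t$. The second order in $t$ shows that the moduli (\ref{Born}) are non-negative. The first order, together with its analogue along $x$, gives
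\begin{equation}
P=2K_y-\lla y\pa_yV\rra=2K_x-\lla x\pa_xV\rra .
\label{virial}
\end{equation}
For the pure gas, in units of $D^2/r^3$,
\begin{align}
-x\pa_xV&=3\cos^2\phi\,(1-3s+5s\sin^2\phi),\nonumber\\
-y\pa_yV&=3\sin^2\phi\,(1-5s\cos^2\phi),\nonumber\\
r^2\pa_y^2V&=-3+15\sin^2\phi+15s\cos^2\phi\,(1-7\sin^2\phi).
\label{derivs}
\end{align}
Adding the two forms of (\ref{virial}) gives $P=K+3U/2$, and subtracting them gives (\ref{stress}). From (\ref{Born}), (\ref{virial}) and (\ref{derivs}),
\begin{equation}
\bar C\le\frac{C_\perp+C_\parallel}2=2P-\frac32\lla D^2r^{-3}\cos^2\phi\,(1-5s+15s\sin^2\phi)\rra .
\end{equation}
For $s\le1/5$ the last average is non-negative, so $\bar C\le2P$. For $1/5<s<1/3$, we use $P\ge3(1-3s)\lla D^2r^{-3}\cos^2\phi\rra$, which follows from the $x$ form of (\ref{virial}). It gives $\bar C\le P(3-7s)/(2-6s)$. Inserting these bounds into (\ref{general}) yields the last two branches of (\ref{ceiling}).

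To bound $P$, we take the Fermi sea of density $n_0$ as a trial state. Its kinetic energy per area is $P_0=n_0\epsilon_F/2$. Its interaction energy per area is the known first-order result~\cite{Lu}
\begin{equation}
U_0=\pi n_0^2D^2k_F\left(1-\frac{3s}2\right)\int_0^\infty\frac{d\xi}{\xi^2}\left[1-\frac{4J_1^2(\xi)}{\xi^2}\right]=\frac{32}{15}g\left(1-\frac{3s}2\right)P_0 ,
\end{equation}
where $J_1$ is a Bessel function and the integral equals $128/45\pi$. If $\mathcal S$ is the entropy per area of the Gibbs state, the variational principle gives $K+U-T\mathcal S\le P_0+U_0$. Consequently
\begin{equation}
P=\tfrac32(K+U)-\tfrac12K\le\tfrac32(P_0+U_0)-\tfrac12(K-3T\mathcal S).
\end{equation}
The last bracket is at least the free energy density of the ideal Fermi gas at density $n_0$ and temperature $3T$. At chemical potential $\epsilon_F$, the pressure of that gas is at most $(n_0/\epsilon_F)[\epsilon_F^2/2+\pi^2(3T)^2/6]$. Its free energy density is thus at least $P_0-3\pi^2n_0T^2/2\epsilon_F$. It follows that $P/P_0$ is bounded by the square bracket in (\ref{closed}). Since $\pi P_0/(2k_F)^2=\epsilon_F/32$, we obtain (\ref{closed}).

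\subsection{Sum rules from area-preserving deformations}
Place the stripes on a torus, and apply an area-preserving map $e^{t{\sf L}}$ to the torus and to all particle positions. The density is unchanged and $\bq\to e^{-t{\sf L}^T}\bq$. Hence $f(n_0,e^{-t{\sf L}^T}\bq)$ is the free energy density, at the original wave vector, of
\begin{equation}
H(t)=\sum_j\frac{|e^{-t{\sf L}^T}\bp_j|^2}{2m}+\sum_{j<l}V(e^{t{\sf L}}\br_{jl}).
\end{equation}
At $t=0$, the derivative $d^2f/dt^2$ equals the average of $d^2H/dt^2$ per area, denoted $\Gamma$, minus the non-negative static susceptibility of $dH/dt$.

We use the three flows generated by $L_1=x\pa_x-y\pa_y$, $L_2=y\pa_x+x\pa_y$ and $L_3=x\pa_y-y\pa_x$. To first order, $L_1$ changes the length of $\bq$ and the other two turn it. Since $\nabla_\bq f=0$ in equilibrium,
\begin{equation}
q^2B_\parallel\le q^2B_\parallel^{(n)}\le\Gamma_1,\qquad q^2B_\perp\le\Gamma_2,\qquad q^2B_\perp\le\Gamma_3 .
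\label{three}
\end{equation}
The rotation $L_3$ affects only the term $-\frac32sD^2\cos2\phi/r^3$ of $V$, in which $\phi\to\phi+t$. Its first two derivatives are $3sD^2\sin2\phi/r^3$ and $6sD^2\cos2\phi/r^3$. This gives $\Gamma_3=6sW$ and the identity (\ref{Ward}).

Direct differentiation gives the Casimir identity
\begin{equation}
L_1^2+L_2^2-L_3^2=\mathcal E(\mathcal E+2),\qquad\mathcal E=x\pa_x+y\pa_y ,
\end{equation}
and the same identity holds in momentum space. The kinetic energy is homogeneous of degree $2$, and the dipolar potential is homogeneous of degree $-3$ at every tilt. For the pure gas, therefore,
\begin{equation}
\Gamma_1+\Gamma_2-\Gamma_3=8K+3U\equiv\Gamma_0 .
\end{equation}
Writing $\xi=q^2B_\perp$, we find from (\ref{three}) that $q^4B_R^2\le\xi(\Gamma_0+\Gamma_3-\xi)$ with $0\le\xi\le\Gamma_3$.

Because $W\le U/(1-3s)$, we have $\Gamma_3\le3U\le\Gamma_0$ for $s\le1/5$. The maximum over $\xi$ is then at $\xi=\Gamma_3$, which is the first inequality of (\ref{product}). The second follows from $W\le U/(1-3s)$ and $U(8K+3U)=U(8P-9U)\le16P^2/9$.

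\end{document}
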